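\documentclass[10pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\defing}[1]{\textup{\textbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_{\ge 1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ehr}[1]{\operatorname{ehr}_{#1}}
\newcommand{\bndp}[1]{\mathfrak{b}_{#1}}
\newcommand{\intp}[1]{\mathfrak{i}_{#1}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Boundaries of pseudointegral triangles via Pick's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of a theorem of McAllister and Williford:
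    if a rational triangle has a polynomial Ehrhart function and a
    single interior lattice point, then its number of boundary lattice
    points is one of $1,2,3,4,5,6,8,9$.  The proof compares the area
    of the triangle with its lattice perimeter.  It needs neither
    polar duality nor the lattice distances of the edges, and Pick's
    theorem is the only result that it quotes.
\end{abstract}

\maketitle

\section{Introduction}

A convex integral polygon with a single interior lattice point has no
more than $9$ lattice points on its boundary \cite{Sco1976}.  For
rational polygons there is no such bound, but one can hope to recover
it when lattice points in dilates are counted as they are in the
integral case.  The \defing{Ehrhart function} of a polygon $P \subseteq
\R^{2}$ is $\ehr{P}(t) \coloneqq \lvert tP \cap \Z^{2} \rvert$ for $t
\in \Zp$.  One says that $P$ is \defing{pseudointegral}, or a
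\defing{PIP}, if $\ehr{P}$ agrees with a polynomial on $\Zp$.  Our
purpose is to give a simpler proof of the following theorem of
McAllister and Williford.

\begin{theorem}[{\cite[Theorem~1.1]{McAWil2025}}]\label{thm: main}
    Suppose that a rational pseudointegral triangle in $\R^{2}$ has
    one interior lattice point and $b$ boundary lattice points.  Then
    $1 \le b \le 9$ and $b \ne 7$.
\end{theorem}

All eight remaining values of $b$ occur, by a separate construction
\cite[Theorem~1.3]{McAWil2025} that we do not revisit.  Like the
original proof, ours ends with a fact about a Diophantine equation.

\begin{lemma}[{\cite[Lemma~1.2]{McAWil2025},
\cite[Theorem~2.2]{HauKir2024}}]\label{lem: arithmetic}
    If $b$ is an integer for which $(x+y+z)^{2} = bxyz$ has a solution
    in positive integers, then $1 \le b \le 9$ and $b \ne 7$.
\end{lemma}

The main simplification lies in how this equation is reached.  The
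argument in \cite[Sections~3 and~4]{McAWil2025} starts from Ehrhart's
theorem, Ehrhart--Macdonald reciprocity, and the characterization of
polygonal PIPs in \cite{McAWoo2005}.  It shows that the line through
each edge contains a lattice point, and then that each edge is at
lattice distance $1$ from the interior point, so that the polar dual is
integral (see also \cite[Corollary~5.6]{Boh2024}).  Finally, it solves
for the vertices and the edge lengths in terms of the outer normals.
Lis \cite[Lemma~4.1]{Lis2026} has since given a shorter proof of a form
of the lattice-distance statement, on the way to the bound $b \le 11$
for rational PIPs with one interior lattice point and any number of
edges.

We observe that the positions of the edges are irrelevant, so that
these steps can be omitted.  For \emph{every} rational triangle $T$,
with lattice perimeter $\per(T)$, there are positive integers $x,y,z$
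such that
\begin{equation}\label{eq: ratio}
    \frac{\per(T)^{2}}{2\area(T)} = \frac{(x+y+z)^{2}}{xyz}.
\end{equation}
This comes from computing the area once at each vertex.  Under the
hypotheses of Theorem~\ref{thm: main}, both $\per(T)$ and $2\area(T)$
equal $b$, and so the left-hand side is $b$.

We also shorten the proof of Lemma~\ref{lem: arithmetic}.  We keep the
descent step of Markov and Hurwitz \cite{Hur1907} (``Vieta jumping''),
which is used in both \cite{McAWil2025} and \cite{HauKir2024}.  Those
papers follow it with a division into ranges and with a finite search,
respectively.  Here one inequality, of a kind that is standard for
Markov-type equations, gives $bx \le 9$.  This proves the upper bound
and nearly disposes of $b = 7$ as well.

The individual ingredients have precedents.  The formulas for
$\per(T)$ and $\area(T)$ are essentially due to McAllister and Woods
\cite[Theorem~3.1]{McAWoo2005}.  To keep the proof self-contained, we
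derive them by an inclusion--exclusion of the type that Sam
\cite{Sam2009} used to prove Ehrhart's theorem and reciprocity.  In
toric language, \eqref{eq: ratio} is the formula for the degree of a
fake weighted projective plane (compare
\cite[Proposition~2.5]{HauKirWro2024}), and the ratio on its left-hand
side is also familiar from symplectic embedding problems
\cite{CHMP2020}.  Our contribution is to apply this identity directly
to the given triangle.

Section~\ref{sec: preliminaries} fixes notation and proves a counting
lemma.  Section~\ref{sec: perimeter} computes the area and lattice
perimeter of a triangular PIP and proves \eqref{eq: ratio}.
Section~\ref{sec: arithmetic} proves Lemma~\ref{lem: arithmetic} and
deduces Theorem~\ref{thm: main}.

\section{Preliminaries}
\label{sec: preliminaries}

Throughout, $T \subseteq \R^{2}$ is a triangle with non-collinear
vertices $v_{1}, v_{2}, v_{3} \in \Q^{2}$.  Its interior is
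$T^{\circ}$, and $\intp{T}$ and $\bndp{T}$ count the lattice points in
its interior and on its boundary.  Fix an integer $k \ge 2$ such that
$kv_{1}, kv_{2}, kv_{3} \in \Z^{2}$.

Write the three edge vectors of $T$ as $\ell_{1}w_{1}$,
$\ell_{2}w_{2}$, $\ell_{3}w_{3}$, where each $w_{j} \in \Z^{2}$ has
coprime coordinates and each $\ell_{j}$ is a positive rational number.
The \defing{lattice perimeter} of $T$ is $\per(T) \coloneqq \ell_{1} +
\ell_{2} + \ell_{3}$.  If $tT$ has its vertices in $\Z^{2}$, where $t
\in \Zp$, then the lattice points on its $j$th edge cut that edge into
$t\ell_{j}$ segments, so $\bndp{tT} = t\per(T)$.

\begin{theorem}[Pick \cite{Pic1899}]\label{thm: Pick}
    A triangle $Q$ with vertices in $\Z^{2}$ contains exactly
    $\area(Q) + \frac{1}{2}\bndp{Q} + 1$ lattice points.
\end{theorem}

The next lemma takes the place of Ehrhart--Macdonald reciprocity.

\begin{lemma}\label{lem: inclusion-exclusion}
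    We have
    $\intp{T} = \ehr{T}(3k-1) - 3\ehr{T}(2k-1) + 3\ehr{T}(k-1)$.
\end{lemma}

\begin{proof}
    Each point of $(3k-1)T$ is uniquely of the form $\sum_{j}
    \lambda_{j}v_{j}$ with all $\lambda_{j} \ge 0$ and $\sum_{j}
    \lambda_{j} = 3k-1$.  Let $C_{j}$ consist of those points with
    $\lambda_{j} \ge k$ (see Figure~\ref{fig: corners}).  Then
    \begin{equation*}
        C_{j} = kv_{j} + (2k-1)T,
        \qquad
        C_{j} \cap C_{m} = kv_{j} + kv_{m} + (k-1)T
        \quad (j \ne m),
    \end{equation*}
    and $C_{1} \cap C_{2} \cap C_{3} = \varnothing$.  The points in no
    $C_{j}$ are those for which the numbers $k - \lambda_{j}$ are all
    positive.  These three numbers sum to $1$ (so $\lambda_{j} \ge 0$
    is automatic), and hence such points form the set $k(v_{1} + v_{2}
    + v_{3}) - T^{\circ}$.  Negation and translation by lattice
    vectors preserve $\Z^{2}$, so the claim follows by
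    inclusion--exclusion.
\end{proof}

\begin{figure}[ht]
    \begin{tikzpicture}[scale=0.65]
        \fill[black!25] (1,2) -- (2,2) -- (2,1) -- cycle;
        \draw[thick] (0,0) -- (5,0) -- (0,5) -- cycle;
        \draw (2,0) -- (2,3);
        \draw (0,2) -- (3,2);
        \draw (3,0) -- (0,3);
        \node at (3.5,0.6) {$C_{1}$};
        \node at (0.6,3.5) {$C_{2}$};
        \node at (0.8,0.8) {$C_{3}$};
    \end{tikzpicture}
    \caption{Three overlapping copies of $(2k-1)T$ cover all of
    $(3k-1)T$ except for a copy of $-T^{\circ}$ (shaded).  Here
    $k = 2$.}
    \label{fig: corners}
\end{figure}

\section{Area and lattice perimeter of triangular PIPs}
\label{sec: perimeter}

Pseudointegrality is used only in the first of the two propositions in
this section.

\begin{proposition}\label{prop: area and perimeter}
    If $T$ is a PIP, then $\per(T) = \bndp{T}$ and $2\area(T) =
    2\intp{T} + \bndp{T} - 2$.
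\end{proposition}

\begin{proof}
    Let $f(t) \coloneqq \area(T)\,t^{2} + \frac{1}{2}\per(T)\,t + 1$.
    Theorem~\ref{thm: Pick} gives $\ehr{T}(t) = f(t)$ whenever $t$ is
    a positive multiple of $k$.  Since $\ehr{T}$ is a polynomial, this
    equation holds for all $t \in \Zp$.  The third differences of the
    quadratic $f$ vanish, so Lemma~\ref{lem: inclusion-exclusion} says
    that $\intp{T} = f(-1)$.  Also, $\intp{T} + \bndp{T} = f(1)$.
    Subtracting and adding these two equations gives the two claims.
\end{proof}

\begin{proposition}\label{prop: ratio}
    For every rational triangle $T$, Equation~\eqref{eq: ratio} holds
    with the positive integers
    \begin{equation*}
        x \coloneqq \lvert \det(w_{2}, w_{3}) \rvert,
        \qquad
        y \coloneqq \lvert \det(w_{3}, w_{1}) \rvert,
        \qquad
        z \coloneqq \lvert \det(w_{1}, w_{2}) \rvert.
    \end{equation*}
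\end{proposition}

\begin{proof}
    Any two edge vectors of $T$ span a parallelogram of area $D
    \coloneqq 2\area(T)$.  Thus $D = \ell_{2}\ell_{3}x =
    \ell_{3}\ell_{1}y = \ell_{1}\ell_{2}z$, from which
    \begin{equation*}
        x + y + z = \frac{D\per(T)}{\ell_{1}\ell_{2}\ell_{3}}
        \qquad \text{and} \qquad
        xyz = \frac{D^{3}}{(\ell_{1}\ell_{2}\ell_{3})^{2}}.
    \end{equation*}
    Therefore $(x+y+z)^{2}/(xyz) = \per(T)^{2}/D$.
\end{proof}

\begin{example}
    The first PIP in \cite[Example~1.4]{McAWil2025} has vertices
    $(-\frac{3}{2}, \frac{1}{2})$, $(0,-1)$, $(6,-1)$, with $\intp{T}
    = 1$ and $\bndp{T} = 9$.  Its edge vectors are
    $\frac{3}{2}(1,-1)$, $6(1,0)$, and $\frac{3}{2}(-5,1)$.  Hence
    $\per(T) = 2\area(T) = 9$ and $(x,y,z) = (1,4,1)$, and both sides
    of \eqref{eq: ratio} equal $9$.
\end{example}

\section{A number-theoretic lemma}
\label{sec: arithmetic}

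It remains to prove Lemma~\ref{lem: arithmetic}, which we state again
before giving the proof.

\begin{lemma}\label{lem: arithmetic - restated}
    If $b$ is an integer for which $(x+y+z)^{2} = bxyz$ has a solution
    in positive integers, then $1 \le b \le 9$ and $b \ne 7$.
\end{lemma}

\begin{proof}
    Clearly $b \ge 1$.  Choose a solution with $x+y+z$ as small as
    possible, ordered so that $x \le y \le z$.  The monic integer
    polynomial $(x+y+t)^{2} - bxyt$ has the root $t = z$.  Its other
    root $z' = (x+y)^{2}/z$ is therefore a positive integer, and
    $(x,y,z')$ is also a solution.  By minimality $z \le z'$, which
    means that $z \le x+y$.  In particular, $y \le z \le 2y$, and so
    \begin{equation*}
        bxyz
            = (x+y+z)^{2}
            \le (2y+z)^{2}
            = 9yz - (z-y)(4y-z)
            \le 9yz.
    \end{equation*}
    Thus $bx \le 9$, and hence $b \le 9$.

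    If $b = 7$, then $x = 1$, so $z$ is $y$ or $y+1$.  The equation
    then reads $(2y+1)^{2} = 7y^{2}$ or $4(y+1) = 7y$, and neither has
    an integer solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
    Let $T$ be a rational triangular PIP with $\intp{T} = 1$ and
    $\bndp{T} = b$.  By Proposition~\ref{prop: area and perimeter},
    $\per(T) = b = 2\area(T) > 0$.  Proposition~\ref{prop: ratio} then
    provides positive integers $x,y,z$ with $(x+y+z)^{2} = bxyz$, and
    Lemma~\ref{lem: arithmetic - restated} gives $1 \le b \le 9$ and
    $b \ne 7$.
\end{proof}

\end{document}
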